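\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\CD{\mathcal{D}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Real roots under the optimal moment condition]{Real roots of random polynomials with power-law coefficients under the optimal moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the expected number of real roots of $\sum_{k\le n}c_k\xi_kx^k$, up to a convergent remainder, when $c_k$ behaves like $k^\rho$. The result holds for every real $\rho$ and all centered iid $\xi_k$ with finite positive variance. Finite variance cannot be dropped: for $\rho>-1/2$ and all other centered laws attracted to the normal law, we find an explicit unbounded correction to the number of roots outside $[-1,1]$. The proofs rest on a local universality estimate whose error is summable over dyadic scales. We also prove a conjecture of Krishnapur, Lundberg and Nguyen on the critical exponent $\rho=-1/2$.
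\end{abstract}

\maketitle
\tableofcontents

\section{The motivating problem: Counting real roots}

Consider the random polynomial
$$P_n(x)=\sum_{k=0}^n c_k\xi_kx^k,$$
where the $\xi_k$ are independent real random variables and the $c_k$ are real numbers. We write $N_{P_n}(S)$ for the number of its roots in $S$, counted with multiplicity. This number is taken to be $0$ if $P_n\equiv0$.

The classical case is the Kac polynomial, where $c_k=1$ and the $\xi_k$ are iid copies of a centered variable $\xi$. For Gaussian $\xi$, Kac \cite{Kac} found that $\E N_{P_n}(\R)\sim\frac2\pi\log n$. Erd\H os and Offord \cite{EO} treated random signs, and Ibragimov and Maslova \cite{IM} extended Kac's asymptotic formula to the whole domain of attraction of the normal law.

Bounded error terms for general laws came much later, and under stronger hypotheses. Assuming $\E|\xi|^{2+\epsilon}<\infty$, and building on the universality method of Tao and Vu \cite{TV}, H.~Nguyen, O.~Nguyen and Vu \cite{NNV} showed that $\E N_{P_n}(\R)-\frac2\pi\log n$ is bounded. Do, H.~Nguyen and Vu \cite{DHV} proved that this difference converges for certain laws. Lam and O.~Nguyen \cite{LN} recently proved convergence for all laws with $2+\epsilon$ moments.

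Our starting point is the work of Do, O.~Nguyen and Vu \cite{DNV} on coefficients of size $k^\rho$ with $\rho>-1/2$. For independent normalized $\xi_k$ with bounded $2+\epsilon$ moments they established local universality. They deduced that
\begin{equation}\label{dnv}
\E N_{P_n}(\R)=\frac{1+\sqrt{2\rho+1}}{\pi}\log n+O(1)
\end{equation}
when $c_k^2$ is a generalized polynomial of degree $2\rho$ in $k$. For $\rho\le-1/2$, Krishnapur, Lundberg and O.~Nguyen \cite{KLN} obtained $\E N_{P_n}(\R)\sim\frac1\pi\log n$, again with $2+\epsilon$ moments.

The results we know of that need only two moments are less precise. Flasche and Kabluchko \cite{FK} found the leading term for random Taylor series with $\rho>-1/2$. Kabluchko, Khoruzhenko and Marynych \cite{KKM} proved weak convergence of local zero processes near the unit circle for every $\rho$.

This leaves two questions. Which moment condition does \eqref{dnv} really need? What replaces \eqref{dnv} when $\rho\le-1/2$?

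\subsection{The new results for coefficients with finite variance}
In this section $(c_k)$ is a fixed real sequence such that, for some $\rho\in\R$ and $\epsilon>0$,
\begin{equation}\label{regular}
c_k=k^\rho\big(1+O(k^{-\epsilon})\big).
\end{equation}
Up to a constant factor, this includes the square roots of the generalized polynomials of \cite{DNV}. In particular, it covers Kac polynomials, their derivatives, and hyperbolic polynomials.

\begin{theorem}\label{main}
Let the $\xi_k$ be iid copies of a variable $\xi$ with mean $0$ and variance $1$, and assume \eqref{regular}. Put $v(s)=\E\min(\xi^2,e^s)$ and
$$m(n)=\begin{cases}
\dfrac{1+\sqrt{2\rho+1}}{\pi}\log n,&\rho>-1/2,\\[3mm]
\displaystyle\frac1\pi\log\frac{n}{\log\log n}+\frac1\pi\int_1^{\log n}\Big(\frac{v(s)}{\int_0^sv}\Big)^{1/2}ds,&\rho=-1/2,\\[4mm]
\dfrac1\pi\log\dfrac{n}{\log n},&\rho<-1/2.
\end{cases}$$
Then there is a constant $C_*$, depending on $(c_k)$ and the law of $\xi$, such that
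$$\E N_{P_n}(\R)=m(n)+C_*+o(1).$$
\end{theorem}

\begin{remark}
The integral in the critical case is asymptotic to $2\sqrt{\log n}$. It equals $2\sqrt{\log n}+C+o(1)$ if
\begin{equation}\label{sqrtlog}
\E\,\xi^2\sqrt{\log(2+|\xi|)}<\infty,
\end{equation}
and otherwise its excess over $2\sqrt{\log n}$ tends to infinity. Indeed, let $\bar v(s)=s^{-1}\int_0^sv$. Then $\sqrt{v/\bar v}-1\asymp v-\bar v=s^{-1}\int_0^sx\,dv(x)$. This is integrable against $s^{-1/2}ds$ exactly when $\int_1^\infty\sqrt x\,dv(x)<\infty$, which is \eqref{sqrtlog}.
\end{remark}

\subsection{Coefficients with infinite variance}
For $\beta>0$ let $G_\beta$ have density $x^{\beta-1}e^{-x}/\Gamma(\beta)$ on $(0,\infty)$, and let $W_\beta=(G_\beta-\beta)/\sqrt\beta$. Define
$$F(w)=(w^2-1)\log(1+w^2)+4w\arctan w-3w^2,\qquad
\kappa(\beta)=\frac{\sqrt\beta}{2\pi}\Big(\frac1\beta-\E F(W_\beta)\Big).$$
Note that $F(0)=F'(0)=0$ and $F''(w)=2\log(1+w^2)$.

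\begin{theorem}\label{infinite}
Let the $\xi_k$ be iid copies of a centered variable $\xi$ in the domain of attraction of the normal law, with $\E\xi^2=\infty$. Assume \eqref{regular} with $\rho>-1/2$. Then
\begin{align*}
\E N_{P_n}([-1,1])&=\frac{\sqrt{2\rho+1}}{\pi}\log n+\big(\kappa(2\rho+1)+o(1)\big)\log\E\min(\xi^2,n),\\
\E N_{P_n}(\R\setminus[-1,1])&=\frac1\pi\log n+\big(\kappa(1)+o(1)\big)\log\E\min(\xi^2,n).
\end{align*}
Moreover, $\kappa(1)=\frac1\pi\big(\log2-\E\log(1+W_1^2)\big)>0$.
\end{theorem}

The two theorems together give the following characterization.

\begin{corollary}
Let $P_n$ be the Kac polynomial of a nondegenerate centered variable $\xi$ in the domain of attraction of the normal law. Then $\E N_{P_n}(\R)-\frac2\pi\log n$ converges to a finite limit if $\E\xi^2<\infty$, and tends to $+\infty$ otherwise.
\end{corollary}

For example, if $\P(|\xi|>x)\sim x^{-2}$, the difference is asymptotic to $2\kappa(1)\log\log n$, where $2\kappa(1)\approx0.15$. Heavy tails do not always create roots, however. Since $W_\beta$ is asymptotically Gaussian, $\kappa(\beta)\to-\infty$ as $\beta\to\infty$, so the total correction is negative for large $\rho$.

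\subsection{Outline of the paper}
Section~\ref{s.univ} states the universality results, and Section~\ref{s.sketch} explains the method. Sections~\ref{s.kr}--\ref{s.global} prove these results. Theorems~\ref{main} and~\ref{infinite} are proved in Sections~\ref{s.main} and~\ref{s.infinite}. The appendix treats the roots away from $\pm1$ and evaluates $\kappa$.

\section{The density of real roots and universality}\label{s.univ}

\subsection{The assumptions}
For universality we need only the order of magnitude of the $c_k$, which may now depend on $n$.

\medskip
\noindent{\bf Condition 1.} There are constants $\rho\in\R$ and $C_0,N_0\ge1$ such that $C_0^{-1}k^\rho\le|c_k|\le C_0k^\rho$ for $N_0\le k\le n$, and $|c_k|\le C_0$ for $k<N_0$.

\medskip
\noindent{\bf Condition 2.} The $\xi_k$ are independent, and one of the following holds.
\begin{enumerate}[(a)]
\item They are copies of a variable $\xi$ with mean $0$ and variance $1$.
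\item They have variance $1$, they are centered for $k\ge N_0$, and $\omega(a)=\sup_k\E\xi_k^2\one_{|\xi_k|>a}$ satisfies $\int_1^\infty\omega(a)\,da/a<\infty$.
\item They are as in Theorem~\ref{infinite}, and $\rho>-1/2$.
\end{enumerate}

The integrability in (b) holds if $\sup_k\E\xi_k^2\log^{1+\epsilon}(2+|\xi_k|)<\infty$. It is therefore weaker than the moment hypothesis of \cite{DNV,KLN,LN}.

Fix $\gamma\in(0,1/2]$, with $(2+2\gamma)\rho>-1$ if $\rho>-1/2$. In cases (a) and (c), put
$$V(a)=\E\min(\xi^2,a^2),\qquad \Lambda(a)=\E\,\xi^2\min\Big(\frac{|\xi|}a,\frac a{|\xi|}\Big)^\gamma .$$
In case (b), put $V\equiv1$ and $\Lambda(a)=\sup_k\E\xi_k^2\min(|\xi_k|/a,1)^\gamma$. In all cases
\begin{equation}\label{doubling}
\Lambda(b)\le\max(a/b,b/a)^\gamma\Lambda(a).
\end{equation}

In cases (a) and (b), let $\lambda(L)=\Lambda(\sqrt L)$. Then
\begin{equation}\label{dini}
\int_1^\infty\lambda(L)\frac{dL}L<\infty .
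\end{equation}
In case (a) this follows from $\int_0^\infty\Lambda(a)\,da/a=2/\gamma$. In case (b) it follows from $\Lambda(a)\le\gamma a^{-\gamma}\int_0^ab^{\gamma-1}\omega(b)\,db$.

In case (c) we use the following standard facts \cite{BGT}. The function $V$ is slowly varying, $a^2\P(|\xi|>a)=o(V(a))$, and Potter's bound gives
\begin{equation}\label{potter}
V(ax)\le C(1+x^{\gamma/2})V(a)\qquad(a\ge1,\ x>0).
\end{equation}
For large $L$, define $a(L)$ by $a(L)^2=LV(a(L))$, and let $\lambda(L)=\Lambda(a(L))/V(a(L))$. With $\Phi_0(x)=\min(|x|^{2+\gamma},|x|^{2-\gamma})$ we have
$$\Lambda(a)=a^2\E\Phi_0(\xi/a)=\int_0^\infty\frac{\Phi_0'(x)}{x^2}\,(ax)^2\P(|\xi|>ax)\,dx .$$
So $\lambda(L)\to0$ by dominated convergence.

\subsection{Local universality}
Replacing $c_k$ by $(-1)^kc_k$ exchanges positive and negative roots, so we consider positive ones. For $I\subset\R$, let $N(I)=N_{P_n}(\{e^{-t}:t\in I\})$. Put
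$$Z(t)=\sum_{k=0}^nc_k^2e^{-2kt},\qquad A_k(t)=\frac{c_ke^{-kt}}{\sqrt{Z(t)}},\qquad L(t)=\min(n,1/|t|).$$
Let $\mu(t)$ and $\sigma(t)$ be the mean and standard deviation of the probability distribution $(A_k^2)$ on $\{0,\dots,n\}$. For standard Gaussian $\xi_k$, the Kac--Rice formula \cite{EK} reads $\E N(I)=\frac1\pi\int_I\sigma$.

\begin{theorem}\label{local}
Assume Conditions 1 and 2 with $\rho>-1/2$. There are constants $C,c>0$ such that, for $C\le L\le n$ and every interval $I\subset\{t:L\le L(t)\le2L\}$,
$$\Big|\E N(I)-\frac1\pi\int_I\sigma(t)\,dt\Big|\le C\big(\lambda(L)+L^{-c}\big).$$
\end{theorem}

By \eqref{dini}, these errors are summable over dyadic $L$ in cases (a) and (b). Our results concern the first intensity of the real roots. We do not treat the higher correlation functions studied in \cite{DNV}.

\subsection{Comparison on arbitrary intervals}

\begin{theorem}\label{global}
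Assume Condition 1. Assume also either Condition 2(b), with any $\rho\in\R$, or Condition 2(a), with $\rho\ne-1/2$. Let $\tilde P_n$ have the same $c_k$ and standard Gaussian $\xi_k$. There is a constant $C$ such that, for every $n$ and every interval $J\subset\R$,
$$|\E N_{P_n}(J)-\E N_{\tilde P_n}(J)|\le C .$$
\end{theorem}

Thus \eqref{dnv} remains true under Condition 2(b). Another consequence concerns the critical exponent. Suppose that $\sqrt k|c_k|\to1$, uniformly in $n$. Then $\E N_{\tilde P_n}((0,1))\sim\frac1\pi\sqrt{\log n}$ by \cite[Theorem 1.4]{KLN}, and \cite[Conjecture 1.6]{KLN} predicts the same for general coefficients with $2+\epsilon$ moments.\footnote{The conjecture is displayed there with the interval $(-1,1)$, but the Gaussian formula that it is said to extend is for $(0,1)$. On $(-1,1)$ the constant doubles.} Theorem~\ref{global} confirms this.

\begin{corollary}
Assume Conditions 1 and 2(b), and let $\sqrt k|c_k|\to1$ as $k\to\infty$, uniformly in $n$. Then $\E N_{P_n}((0,1))\sim\frac1\pi\sqrt{\log n}$.
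\end{corollary}

The next lemma, proved in the appendix, lets us restrict attention to small $|t|$.

\begin{lemma}\label{away}
Fix $t_0\in(0,1)$. Under Conditions 1 and 2, the expected number of real roots with $|x|<e^{-t_0}$ or $|x|>e^{t_0}$ is bounded in $n$. Under the hypotheses of Theorem~\ref{main}, it converges.
\end{lemma}

\section{Sketch of the proof and the main ideas}\label{s.sketch}

The sampling method of \cite{TV,DNV} bounds the error at scale $L$ by a small power of the error in the central limit theorem. With $2+\epsilon$ moments that error is a negative power of $L$, so the loss is harmless. With two moments we have only \eqref{dini}, and no power can be lost.

We therefore split the argument in two. First we prove an approximate Kac--Rice formula, $\E N(I)=\int_I\sigma D+O(L^{-c})$. Here $D(t)$ depends only on a slightly smoothed joint law of the polynomial and its derivative at one point. This step uses anti-concentration but no Gaussian approximation. Its error is a negative power of $L$ for all the laws considered, discrete ones included.

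Next we show that $D(t)$ changes smoothly when this two-dimensional law is translated. Lindeberg's swapping method then applies without loss. We swap each $\xi_k$ for a Gaussian whose variance is a \emph{truncated} second moment of $\xi$. Such a normalization is known to give summable errors in the central limit theorem under finite variance; see Heyde \cite{He}. It costs nothing here, because a common factor does not move the roots. A second round of swapping isolates the leading part of the error and gives Theorem~\ref{infinite}.

For $\rho\le-1/2$ there is one more feature. Just outside $[-1,1]$, the terms of low degree still dominate, and the terms of high degree take over in a narrow window. The position of this window and the local limit of $P_n$ in it were found in \cite{KKM}. We show that the window contains half a real root on average, and that logarithmic growth begins only beyond it. This accounts for the iterated logarithms in Theorem~\ref{main}.

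\section{Proof of local universality, part I: an approximate Kac--Rice formula}\label{s.kr}

Conditions 1 and 2 are in force from now on. We take $t_0$ sufficiently small, $n\ge1/t_0$ and $|t|\le t_0$, and we write $L=L(t)$. The positive constants $C,c$ do not depend on $n$, $t$ or $t_0$. We write $\eps(t_0)$ for any quantity that is independent of $n$ and tends to $0$ with $t_0$.

\subsection{Notation and preliminary bounds}
Put
$$B_k=A_k\frac{k-\mu}\sigma,\qquad u_k=(A_k,B_k)\in\R^2,\qquad \Gamma_t=(X_t,Y_t)=\sum_ku_k\xi_k .$$
Then $\sum_ku_ku_k^T$ is the identity matrix, $X_t=P_n(e^{-t})/\sqrt{Z(t)}$, and $X_t'=-\sigma Y_t$.

A \emph{block of scale $2^j$} is the set of $t\ge0$, or the set of $t<0$, with $2^j\le L(t)<2^{j+1}$. On it we put $\tau=2^{-j/4}$.

For a random vector $(X,Y)$, let $\CD(X,Y)$ be the value at $0$ of the continuous density of the measure $\E[|Y|;X\in dx]$, when this density exists. Multiplying the vector by a nonzero scalar does not change $\CD$. For a centered Gaussian vector with covariance $\Sigma$,
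\begin{equation}\label{gaussD}
\CD=\frac{\sqrt{\det\Sigma}}{\pi\Sigma_{11}} .
\end{equation}
Let $\mathbf g=(g,g')$ be an independent standard Gaussian vector, and let $\varphi_\tau$ be the density of $\tau g$. Define
$$D(t)=\CD(\Gamma_t+\tau\mathbf g)=\E\big[\varphi_\tau(X_t)\,|Y_t+\tau g'|\big].$$

Passing to $x^nP_n(1/x)/c_n$ replaces $t$ by $-t$ and preserves $\sigma$, $D$, $|X_t|$ and $|Y_t|$. When we work \emph{in one-sided form}, we assume $t\ge0$ and define all quantities using weights $b_k$, where either $b_k=c_k$ or $b_k=c_{n-k}/c_n$. With $\rho'=\rho$ or $\rho'=0$ respectively,
\begin{equation}\label{bk}
|b_k|\asymp k^{\rho'}\quad(N_0\le k\le n/2),\qquad |b_k|\le C(1+k)^{|\rho|}\quad(0\le k\le n).
\end{equation}

\begin{lemma}\label{sizes}
Let $\rho>-1/2$. In one-sided form, $\sigma\asymp L$, $\mu\le CL$, and $|A_k|\asymp L^{-1/2}$ for $L/4\le k\le L/2$. Moreover,
$$\sum_k|u_k|^p\le CL^{1-p/2}\qquad(1\le p\le2+2\gamma).$$
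\end{lemma}

\begin{proof}
Since $p\rho>-1$, comparison with an integral gives
$$\sum_k|b_kL^{-\rho'}|^p(1+k/L)^3e^{-pkt}\le CL .$$
For the reversed weights, the terms $k>n/2$ contribute $O(n(n/L)^3e^{-nt/2})=O(L)$. Taking $p=2$, and using $L/4\le k\le L/2$ for lower bounds, we obtain $Z\asymp L^{2\rho'+1}$ and the first three claims. The last follows from $|u_k|\le C|A_k|(1+k/L)$.
\end{proof}

We also use the von Bahr--Esseen inequality \cite{vBE}: for independent centered $\zeta_k$ and $1\le p\le2$, one has $\E|\sum\zeta_k|^p\le2\sum\E|\zeta_k|^p$. In each case of Condition 2, $\sup_k\E|\xi_k|^p<\infty$ for $p<2$.

\subsection{Non-clustering}
Let $\xi_k'$ be an independent copy of $\xi_k$. There are $d\ge1$ and $p_0>0$ such that
\begin{equation}\label{nondeg}
\P(1/d\le|\xi_k-\xi_k'|\le d)\ge p_0\qquad\text{for all }k.
\end{equation}
In case (b) this follows from unit variance and uniform integrability of $\xi_k^2$. The following is the lacunary estimate of \cite[Lemma 9.2]{TV} and \cite[Lemma 4.2]{DNV}, under our hypotheses.

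\begin{lemma}\label{lacunary}
Let $Q=8d^2$. If real numbers $e_k$ satisfy $|e_{k_1}|\ge Q|e_{k_2}|\ge\dots\ge Q^{m-1}|e_{k_m}|>0$, then
$$\sup_y\P\Big(\Big|\sum_ke_k\xi_k-y\Big|\le|e_{k_m}|/Q\Big)\le e^{-cm}.$$
The sum may be an almost surely convergent series.
\end{lemma}

\begin{proof}
Generate each $\xi_{k_i}$ by choosing at random one of two independent copies. Let $J$ be the set of $i$ for which the copies are at distance between $1/d$ and $d$. Condition on everything except the choices for $i\in J$. Two different sets of choices give sums that differ by at least $|e_{k_m}|(1/d-d/(Q-1))>2|e_{k_m}|/Q$. So the probability is at most $\E2^{-|J|}\le(1-p_0/2)^m$.
\end{proof}

\begin{lemma}\label{cluster}
Let $I$ lie in a block of scale $L$. Let $\nu(y)$ be the number of solutions $t\in I$ of $X_t=y$, with multiplicity, and put $\nu(y)=0$ if $X_t\equiv y$. Then $\E\nu(y)^2\le C\log^4(L(2+|y|))$.
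\end{lemma}

\begin{proof}
Work in one-sided form, and call the polynomial $P$. Each solution gives a zero $z=e^{-t}$ of
$$R(x)=P(x)^2-y^2\sum_kb_k^2x^{2k}.$$
Let $r=e^{-1/(4L)}$ if $2L\le n$, and $r=e^{1/L}$ otherwise. Then $r-z\asymp1/L$. By \eqref{bk}, $M=\max_{|x|\le r}|R(x)|$ satisfies $\E\sqrt M\le CL^C(1+|y|)$. For $x_1=e^{-t_1}$ with $2/L\le t_1\le1$,
$$1-\Big|\frac{r(z-x_1)}{r^2-x_1z}\Big|^2=\frac{(r^2-z^2)(r^2-x_1^2)}{(r^2-x_1z)^2}\ge\frac c{Lt_1}.$$
The Poisson--Jensen formula in the disk of radius $r$ therefore gives
\begin{equation}\label{jensen}
\nu(y)\le CLt_1\log\big(M/|R(x_1)|\big).
\end{equation}

Let $C_1$ be a large constant, and let $m\ge\log(L(2+|y|))$ be an integer. Suppose first that $m\le n/(4C_1)$, and take $t_1=\min(1,4C_1m/L)$. The indices $k_i=i\lceil C_1/t_1\rceil$, $1\le i\le m$, lie in $[N_0,n/2]$. By \eqref{bk}, Lemma~\ref{lacunary} applies to $e_k=b_kx_1^k$, and $|e_{k_m}|\ge e^{-Cm}$. Apply it to both factors $P(x_1)\pm y\sqrt{Z(t_1)}$ of $R(x_1)$, and apply Markov's inequality to $M$. With probability at least $1-Ce^{-cm}$ we get $M/|R(x_1)|\le e^{Cm}$, and hence $\nu(y)\le Cm^2$.

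If $m>n/(4C_1)$, then $\nu(y)\le2n\le Cm$. Thus $\P(\nu(y)>Cm^2)\le Ce^{-cm}$ in both cases, and the lemma follows.
\end{proof}

\subsection{Decay of characteristic functions}
Put $\ell=1$ in cases (a) and (b), and $\ell=V(a(L))\ge1$ in case (c). A \emph{hybrid} is a vector
$$\sum_ku_k\zeta_k+\tau\ell^{-1/2}\mathbf g$$
with independent summands. At most $N_0+2$ of the $\zeta_k$ are identically zero, and each of the others is either $\xi_k/\sqrt\ell$ or a centered Gaussian with variance in $[V(1),1]$.

\begin{lemma}\label{decay}
There is $\alpha>0$ such that every hybrid $(X,Y)$ satisfies
\begin{equation}\label{nice}
|\E e^{i(wX+sY)}|\le Ce^{-c|(w,s)|^\alpha}\quad\text{on }\R^2,\qquad \E|Y|^{3/2}\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $r=|(w,s)|$, which we may assume large, and let $x_k=wA_k+sB_k$. Then $\sum x_k^2=r^2$, and $x_k$ is $A_k$ times an affine function of $k$.

\emph{Cases (a) and (b).} The moment bound is clear. For $r\ge c\sqrt L$, the factor $e^{-\tau^2r^2/2}$ suffices, so let $r\le c\sqrt L$. By \eqref{nondeg}, each nonzero $\zeta_k$ has $|\E e^{ix\zeta_k}|\le e^{-cx^2}$ for $|x|\le1/d$. It is thus enough to show that
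\begin{equation}\label{smallx}
\sum_kx_k^2\one_{|x_k|\le1/d}\ge cr^\alpha .
\end{equation}
The indices with $\zeta_k=0$ change this sum by $O(1)$.

Keep the original order of the coefficients. Partition $\{N_0,\dots,n\}$ into consecutive intervals $J_0,J_1,\dots$ with $2\le|J_i|\asymp\min(2^i,L)$. The last has length $\asymp L$. Let $M_i=\max_{J_i}|x_k|$. On $J_i\cup J_{i+1}$ the numbers $|A_k|$ are comparable with each other. Since the other factor of $x_k$ is affine,
$$M_i\asymp M_{i+1},\qquad\sum_{k\in J_i}x_k^2\asymp|J_i|M_i^2,\qquad\max_{k<N_0}|x_k|\le CM_0 .$$
In particular, the last interval has $M_i\le Cr/\sqrt L\le1/d$.

Let $i_0$ be the least index with $2^{i_0}\ge r^\alpha$. Suppose that $M_i>1/d$ for some $i\ge i_0$. Then some later $i$ has $c\le M_i\le1/d$, and this $J_i$ alone gives \eqref{smallx}. Otherwise, all $k\ge\min J_{i_0}$ are counted in \eqref{smallx}, and
$$r^2\le C^{i_0+1}\sum_{k\ge\min J_{i_0}}x_k^2 .$$
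For small $\alpha$ we have $C^{i_0}=O(r)$, and \eqref{smallx} follows again.

\emph{Case (c).} Write $a=a(L)=\sqrt{L\ell}$. For $r\ge ca$, the Gaussian factor is at most $e^{-c\sqrt r}$. Let $r\le ca$. For small $x$,
$$1-|\E e^{ix\xi}|^2\ge cx^2\,\E(\xi-\xi')^2\one_{|\xi-\xi'|\le1/|x|}\ge cx^2V(1/|x|).$$
By Lemma~\ref{sizes}, in one-sided form the indices $L/4\le k\le L/2$ have $|x_k|\le Cr/\sqrt L$ and $\sum x_k^2\ge cr^2$. For these indices, \eqref{potter} gives $V(\sqrt\ell/|x_k|)\ge V(a/(Cr))\ge c\ell/r$. So the characteristic function has modulus at most $e^{-cr}$.

For the moment bound, split each $\xi_k$ at $|\xi_k|=a$ and center both parts. The small parts contribute variance at most $1$. By the von Bahr--Esseen inequality, the sum of the large parts has moment of order $3/2$ at most
$$C\sum_k|u_k|^{3/2}\ell^{-3/4}a^{-1/2}\Lambda(a)\le C\lambda(L)\le C.\qedhere$$
\end{proof}

By Fourier inversion, $\Gamma_t+\tau\mathbf g$ and its first coordinate have bounded densities. Since $|\mathbf g|\le1$ with positive probability,
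\begin{equation}\label{smallball}
\P(|X_t|\le\delta)\le C\delta,\qquad\P(|\Gamma_t|\le\delta)\le C\delta^2\qquad(\delta\ge\tau).
\end{equation}

\subsection{The formula}

\begin{proposition}\label{kr}
Let $\rho\in\R$. If an interval $I$ lies in a block of scale $L$, then $\E N(I)=\int_I\sigma D\,dt+O(L^{-c})$. Consequently, every interval $I\subset[-t_0,t_0]$ satisfies
\begin{equation}\label{krsum}
\E N(I)=\int_I\sigma(t)D(t)\,dt+O(t_0^c).
\end{equation}
\end{proposition}

\begin{proof}
Work in one-sided form, and let $\eta=1/20$. We first show that
\begin{equation}\label{speed}
\E\sup_I|\Gamma_t'|\le CL^{1+\eta}.
\end{equation}
By \eqref{bk}, $c\le Z\le CL^C$. The indices $N_0$ and $N_0+1$ then give $\sigma\ge cL^{-C}$. Let $L_1=C_1L\log L$ with $C_1$ large. If $L_1<k\le n$, then $t\ge1/(2L)$ and $|u_k|\le e^{-k/(4L)}$. Writing $m_i=\sum_k(k-\mu)^iA_k^2$, we obtain
$$\mu,\sigma\le CL_1,\qquad|m_3|\le CL_1\sigma^2,\qquad m_4\le CL_1^2\sigma^2 .$$
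Differentiation gives $\mu'=-2\sigma^2$, $\sigma'=-m_3/\sigma$, $m_3'=6\sigma^4-2m_4$, and
$$A_k'=-(k-\mu)A_k,\qquad B_k'=-(k-\mu)B_k+2\sigma A_k+m_3\sigma^{-2}B_k .$$
Hence $|u_k^{(i)}|\le C(k+L_1)^i|u_k|$ for $i=1,2$. For $1\le p<2$, the $\ell^p$ norm of $(u_k^{(i)})_k$ is therefore at most $CL_1^{i+1/p-1/2}$. The von Bahr--Esseen inequality with $p$ close to $2$ gives $\E|\Gamma_t^{(i)}|\le CL^{i+\eta}$; the at most $N_0$ noncentered terms are bounded separately. Since $|I|\le1/L$, this proves \eqref{speed}.

Put $\delta=\tau L^\eta=L^{-1/5}$. Let $\mathcal B$ be the event that $|\tau g|>\delta$, or $|X_t|\le\delta$ at an endpoint of $I$, or $\inf_I|\Gamma_t|\le\delta$. Outside an event of probability $CL^{-\eta}$ we have $\sup_I|\Gamma'_t|\le L^{1+2\eta}$. The last possibility then forces $|\Gamma_t|\le2\delta$ at some point of a fixed net of size $CL^{2\eta}/\delta$. By \eqref{smallball}, $\P(\mathcal B)\le CL^{-\eta}$.

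Off $\mathcal B$, the function $X_t$ maps each component of $\{t\in I:|X_t|\le\delta\}$ onto $[-\delta,\delta]$, with nonvanishing derivative. So $N(I)=\nu(0)=\nu(\tau g)$ there. Lemma~\ref{cluster} and the Cauchy--Schwarz inequality give
$$|\E N(I)-\E\nu(\tau g)|\le CL^{-\eta/2}\log^2L .$$
By the change of variables formula,
$$\E\nu(\tau g)=\E\int_I\varphi_\tau(X_t)|X_t'|\,dt=\int_I\sigma\,\E[\varphi_\tau(X_t)|Y_t|]\,dt .$$
The last expectation is $D(t)+O(\tau)$, because $\E\varphi_\tau(X_t)\le C$. Finally, $\int_I\sigma\le C\log L$. Summing over blocks gives \eqref{krsum}.
\end{proof}

\section{Proof of local universality, part II: swapping}\label{s.swap}

\subsection{Smoothness under translation}
For a smooth function $H$ on $\R^2$, put
$$\|H\|_j=\max_{0\le i\le j}\ \sup_z\frac{|\nabla^iH(z)|}{1+|z|}.$$
The next proof expresses the Kac--Rice density through characteristic functions, as Logan and Shepp \cite{LS} did for stable laws.

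\begin{lemma}\label{smooth}
Suppose that $\Gamma=(X,Y)$ satisfies \eqref{nice}, and let $H_\Gamma(z)=\CD(\Gamma+z)$.
\begin{enumerate}[(i)]
\item $\|H_\Gamma\|_j\le C_j$ for all $j$.
\item $\CD(\Gamma+\Xi)=\E H_\Gamma(\Xi)$ for every independent integrable vector $\Xi$.
\item $\CD$ is continuous under weak convergence of vectors that satisfy \eqref{nice} uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi(w,s,y)=\E e^{iwX}(1-\cos s(Y+y))$. From $|y|=\frac1\pi\int(1-\cos sy)s^{-2}ds$ and Fourier inversion,
\begin{equation}\label{fourier}
H_\Gamma(x,y)=\frac1{2\pi^2}\iint e^{iwx}\,\frac{\chi(w,s,y)}{s^2}\,ds\,dw,
\end{equation}
provided the integral converges absolutely. With $r=|(w,s)|$, \eqref{nice} gives
\begin{align*}
|\chi|&\le C\min\big(e^{-c|w|^\alpha},\,|s|^{3/2}(1+|y|)^{3/2}\big),\\
|\partial_y\chi|&\le C\min\big(|s|e^{-cr^\alpha},\,s^2(1+|y|)\big),\\
|\partial_y^i\chi|&\le C|s|^ie^{-cr^\alpha}\qquad(i\ge2).
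\end{align*}
The integral of each right side against $s^{-2}ds$ is at most $C_i(1+|y|)e^{-c|w|^\alpha}$, with a smaller $c$. So \eqref{fourier} holds and may be differentiated under the integral, which proves (i). Fubini's theorem gives (ii), and dominated convergence gives (iii).
\end{proof}

In particular, $D(t)\le C$ for every $\rho$.

\subsection{One swap}
Let $\zeta$ be centered, let $a\ge1$, and define $V,\Lambda$ from the law of $\zeta$ as in case (a). Assume $V(a)\le1$. Alternatively, let $\zeta$ be a centered $\xi_k$ from case (b), with the $V,\Lambda$ of that case. For $u\in\R^2\setminus\{0\}$, put
\begin{gather*}
\Delta H(z)=\E H(z+u\zeta)-\E H\big(z+u\sqrt{V(a)}\,g\big),\\
\mathcal E(u,a)=\Lambda(a)|u|^2\big((a|u|)^\gamma+(a|u|)^{-\gamma}\big)+|u|^{2+\gamma}.
\end{gather*}

\begin{lemma}\label{swap}
We have $\|\Delta H\|_j\le C_j\|H\|_{j+3}\,\mathcal E(u,a)$. If $\E\zeta^2\le1$, the same holds with $|u|^2$ in place of $\mathcal E(u,a)$.
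\end{lemma}

\begin{proof}
Since $\Delta$ commutes with derivatives, we may take $j=0$ and $\|H\|_3=1$. Let $R_i(w)$ be $H(z+w)$ minus its Taylor polynomial of degree $i$ at $z$. Use Taylor's theorem for $|w|\le1$, and the linear growth of $H$ for $|w|>1$. This gives
$$|R_1(w)|\le C(1+|z|)\min(|w|,|w|^2),\qquad|R_2(w)|\le C(1+|z|)\min(|w|^2,|w|^3).$$
The linear terms have mean zero, so the bound on $R_1$ proves the second claim.

For the first claim we suppress the factor $1+|z|$. Use $|R_2(w)|\le C|w|^{2+\gamma}$ on $\{|\zeta|\le a\}$ and $|R_1(w)|\le C|w|^{2-\gamma}$ on its complement. Then
$$\E H(z+u\zeta)=H(z)+\tfrac12\nabla^2H(z)(u,u)\,\E\zeta^2\one_{|\zeta|\le a}+O(\mathcal E(u,a)).$$
The truncated moment differs from $V(a)$ by $a^2\P(|\zeta|>a)\le\Lambda(a)$. The Gaussian expectation has the same expansion with $V(a)$, and with error $O(|u|^{2+\gamma})$. Subtracting proves the claim.

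In case (b) the second moments agree, and $\E|R_2(u\zeta)|\le C|u|^2(1+(a|u|)^\gamma)\Lambda(a)$.
\end{proof}

\begin{proposition}\label{compare}
In cases (a) and (b), let $a_k\ge1$ be arbitrary, and let the $g_k$ be independent standard Gaussians. Then
$$\Big|D(t)-\CD\Big(\sum_ku_k\sqrt{V(a_k)}\,g_k+\tau\mathbf g\Big)\Big|\le C\sum_{k\ge N_0}\min\big(\mathcal E(u_k,a_k),|u_k|^2\big)+C\sum_{k<N_0}|u_k|^2 .$$
If all the $a_k$ are equal, the Gaussian term is $1/\pi$.
\end{proposition}

\begin{proof}
Swap the variables with $k\ge N_0$ one at a time. At each step, apply Lemma~\ref{swap} to $H_\Gamma$, where $\Gamma$ is the current hybrid with its $k$th term deleted. Lemmas~\ref{decay} and~\ref{smooth} bound $\|H_\Gamma\|_3$.

Then delete the first $N_0$ terms. What remains is a centered Gaussian hybrid, whose function $H$ is even. Thus $\nabla H(0)=0$, and $|\E H(\Xi)-H(0)|\le C\E|\Xi|^2$ for any $\Xi$. This handles the first $N_0$ terms, centered or not. The last assertion follows from \eqref{gaussD}.
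\end{proof}

\subsection{Finishing the proof of Theorem~\ref{local}}
In cases (a) and (b), take $a_k=\sqrt L$. By Lemma~\ref{sizes}, $\sum_k\mathcal E(u_k,\sqrt L)\le C(\lambda(L)+L^{-\gamma/2})$ and $\max_k|u_k|\le CL^{-c}$. Hence
\begin{equation}\label{Dlocal}
|D(t)-1/\pi|\le C\big(\lambda(L)+L^{-c}\big).
\end{equation}
In case (c), apply Lemma~\ref{swap} to $\zeta=\xi/\sqrt\ell$ at level $\sqrt L$. For this variable the values of $V$ and $\Lambda$ at $\sqrt L$ are $1$ and $\lambda(L)$. Swapping all the variables, and using the scale invariance of $\CD$, gives \eqref{Dlocal} again. The theorem follows from Proposition~\ref{kr}, \eqref{doubling} and $\sigma\asymp L$. \qed

\section{Proof of Theorem~\ref{global}}\label{s.global}

We are in case (a) or (b). By Lemma~\ref{away} and \eqref{krsum}, it suffices to prove that
\begin{equation}\label{L1}
\int_{-t_0}^{t_0}\sigma\,|D-1/\pi|\,dt\le C .
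\end{equation}
For $\rho>-1/2$, this integral is at most $\eps(t_0)$, by \eqref{Dlocal} and \eqref{dini}. For the rest of the section let $\rho\le-1/2$. We prove slightly more than \eqref{L1}, for use in Section~\ref{s.main}.

\subsection{Inside the unit interval}
Let $t\ge0$. If $\rho<-1/2$, then $\sigma^2\le C\sum_{1\le k\le n}k^{2\rho+2}e^{-2kt}\le CL^{2-c}$. Hence
\begin{equation}\label{insub}
\int_0^{t_0}\sigma(1+D)\,dt\le\eps(t_0).
\end{equation}

Now let $\rho=-1/2$ and $j=\log L$. The sums $\sum k^ic_k^2e^{-2kt}$ for $i=0,1,2$ have orders $j$, $L$ and $L^2$. So $\mu\asymp L/j$ and $\sigma\asymp L/\sqrt j$. With $a_k=\sqrt{k+1}$, this gives
$$a_k|u_k|\le C(j^{-1/2}+k/L)e^{-k/L}.$$
The numbers $w_k=(\Lambda(a_k)+a_k^{-\gamma})/(k+1)$ are summable, by \eqref{doubling} and \eqref{dini}. Since $\gamma\le1/2$, we have $\mathcal E(u_k,a_k)\le Cw_k(a_k|u_k|)^{3/2}$. So the error in Proposition~\ref{compare} is at most
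$$Cj^{-3/4}+C\sum_kw_k\frac kLe^{-k/L}.$$
For $t\ge1/n$ we have $\sigma|dt|\asymp j^{-1/2}|dj|$, and $\int(k/L)e^{-k/L}dj\le1$. The integral of the error against $\sigma\,dt$ is therefore $O((\log(1/t_0))^{-1/4})$. The range $t\le1/n$ contributes $O((\log n)^{-1/2})$.

Let $\tilde\sigma$ be defined like $\sigma$, with $c_k^2V(\sqrt{k+1})$ in place of $c_k^2$. By \eqref{gaussD}, the Gaussian term in Proposition~\ref{compare} is $\tilde\sigma/(\pi\sigma)+O(\tau^2)$. Thus, in both cases (a) and (b),
\begin{equation}\label{incrit}
\int_0^{t_0}|\sigma D-\tilde\sigma/\pi|\,dt\le\eps(t_0).
\end{equation}
In case (b), $\tilde\sigma=\sigma$.

\subsection{Outside the unit interval}
Let $t=-s/n$ with $s\ge0$, and let $n$ be large. Put
$$S(s)=\sum_{k\le n/2}c_k^2e^{2ks/n},\qquad T(s)=\sum_{k>n/2}c_k^2e^{2ks/n}\asymp\frac{n^{2\rho+1}e^{2s}}{1+s},\qquad q=\frac T{S+T}.$$
Define $s_*\ge1$ by $n^{2\rho+1}e^{2s_*}/(2s_*)=S(0)$. Then
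\begin{equation}\label{sstar}
s_*\sim\tfrac12\log\log n\quad(\rho=-\tfrac12),\qquad s_*\sim|\rho+\tfrac12|\log n\quad(\rho<-\tfrac12).
\end{equation}
For $s\le\frac32s_*$, splitting the sum for $S'$ at $k=n/s_*$ gives
\begin{equation}\label{Sprime}
S'(s)\le C\Big(n^{2\rho+1}+\frac{\log n}n+\Big(\frac n{s_*}\Big)^{2\rho+1}e^{s}\Big)\le Ce^{-cs_*}S(0).
\end{equation}
So $S(s)=(1+o(1))S(0)$ in this range. Also $S(s)\le e^{s-s_*}S(s_*)$ for all $s\ge s_*$. It follows that
\begin{equation}\label{qbounds}
T/S\le Ce^{s-s_*}\quad(s\le s_*),\qquad S/T\le Ce^{-(s-s_*)/2}\quad(s\ge s_*).
\end{equation}

Fix $K\ge0$. Since $\sigma^2\le\sum k^2A_k^2\le n^2(q+S'/S)$, we obtain
\begin{equation}\label{pre}
\int_{0\le s\le s_*-K}\sigma(1+D)\,dt\le Ce^{-K/2}+o(1).
\end{equation}

Now let $s\ge s_*$, so that $q\ge c$ and $L=n/s$. Let $\mu_1$ and $\sigma_1$ be the mean and standard deviation of $(A_k^2)$ conditioned on $k>n/2$. Then $n-\mu_1\le CL$ and $\sigma_1\asymp L$. Decomposing the variance gives
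$$\sigma^2\ge q\sigma_1^2+q(\mu-\mu_1)^2,\qquad|\sigma-\sigma_1|\le Cn\sqrt{1-q}.$$
The first inequality yields
$$|u_k|\le CL^{-1/2}\Big(1+\frac{n-k}L\Big)e^{-(n-k)/L}\qquad(k>n/2).$$
So these indices have $\sum\mathcal E(u_k,\sqrt L)\le C(\lambda(L)+L^{-c})$. For the other indices,
$$\sigma\sum_{k\le n/2}|u_k|^2\le2\sigma\min\Big(1,\frac{(1-q)n^2}{\sigma^2}\Big)\le2n\sqrt{1-q}.$$
Proposition~\ref{compare} with $a_k=\sqrt L$ now gives
$$\sigma|D-1/\pi|\le CL(\lambda(L)+L^{-c})+Cn\sqrt{1-q}.$$
By \eqref{dini} and \eqref{qbounds},
\begin{equation}\label{post}
\int_{s_*+K\le s\le nt_0}\big(\sigma|D-1/\pi|+|\sigma-\sigma_1|\big)\,dt\le\eps(t_0)+Ce^{-K/4}.
\end{equation}
Take $K=0$ in \eqref{pre} and \eqref{post}. Together with \eqref{insub} or \eqref{incrit}, this proves \eqref{L1}. \qed

\section{Proof of Theorem~\ref{main}}\label{s.main}

We show that for small $t_0$ and $K\ge1$ there is a number $C(t_0,K)$ with
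\begin{equation}\label{goal}
\limsup_{n\to\infty}\Big|\int_{-t_0}^{t_0}\sigma D\,dt-\frac{m(n)}2-C(t_0,K)\Big|\le\eps(t_0)+\frac CK .
\end{equation}
The proof uses \eqref{regular} only for $|c_k|$, so it also applies to the negative roots. By \eqref{krsum} and Lemma~\ref{away}, the sequence $\E N_{P_n}(\R)-m(n)$ is then bounded, and its upper and lower limits differ by at most $\eps(t_0)+C/K$. Letting $t_0\to0$ and $K\to\infty$ proves the theorem.

\subsection{The case $\rho>-1/2$}\label{ss.super}
As noted after \eqref{L1}, we may replace $D$ by $1/\pi$. Let $\beta=2\rho+1$. For $1/n\le t\le t_0$ and $i=0,1,2$, comparison with an integral gives
$$\sum_{k\le n}k^ic_k^2e^{-2kt}=\frac{\Gamma(\beta+i)}{(2t)^{\beta+i}}\big(1+O(t^c+e^{-nt})\big).$$
Since $(c_{n-k}/c_n)^2=1+O(k/n+n^{-\epsilon})$ for $k<n/2$, we also have, for every $\rho$,
\begin{equation}\label{revmom}
\sum_{k<n/2}k^i\Big(\frac{c_{n-k}}{c_n}\Big)^2e^{-2kt}=\frac{i!}{(2t)^{i+1}}\Big(1+O\Big(t+\frac1{nt}+n^{-\epsilon}\Big)\Big).
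\end{equation}
When $\rho>-1/2$, the terms $k\ge n/2$ add $O(n^{i+1}e^{-nt})$, which is absorbed in the error. Therefore
$$\sigma(t)=\frac{\sqrt\beta}{2t}\big(1+O(t^c+e^{-nt})\big),\qquad\sigma(-t)=\frac1{2t}\Big(1+O\Big(t+\frac1{nt}+n^{-\epsilon}\Big)\Big).$$
For $|x|\le K$, the ratio $\sigma(x/n)/n$ converges uniformly to the standard deviation $\sigma_\infty(x)$ of the density proportional to $y^{2\rho}e^{-2xy}$ on $[0,1]$. Hence
$$\int_{-t_0}^{t_0}\sigma\,dt=\frac{1+\sqrt\beta}2\log\frac{nt_0}K+\int_{-K}^K\sigma_\infty+O(t_0^c+1/K)+o(1),$$
which gives \eqref{goal}.

\subsection{The case $\rho\le-1/2$: inner roots}
For $\rho<-1/2$ we use \eqref{insub}. For $\rho=-1/2$ we use \eqref{incrit}, and must evaluate $\tilde\sigma$.

If $b\ge a$, then $0\le V(b)-V(a)\le\E\min(\xi^2,b^2)\one_{|\xi|>a}\le(b/a)^\gamma\Lambda(a)$. With \eqref{doubling}, this gives $|V(b)-V(a)|\le\max(a/b,b/a)^{2\gamma}\Lambda(a)$ for all $a,b$. Let $1/n\le t\le t_0$, $j=\log L$, and $\tilde Z_i=\sum_kk^ic_k^2V(\sqrt{k+1})e^{-2kt}$. Then
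$$\tilde Z_0=\int_0^jv+O(1),\qquad\tilde Z_1=O(L),\qquad\tilde Z_2=\frac{L^2}4\big(v(j)+O(L^{-c}+e^{-n/L}+\lambda(L))\big).$$
Consequently
$$\tilde\sigma=\frac L2\Big(\frac{v(j)}{\int_0^jv}\Big)^{1/2}\big(1+O(1/j+e^{-n/L}+\lambda(L))\big).$$
The relative errors have integral at most $\eps(t_0)$ against $j^{-1/2}dj$, and the range $t\le1/n$ contributes $o(1)$. So
\begin{equation}\label{inner}
\int_0^{t_0}\sigma D\,dt=\frac1{2\pi}\int_{\log(1/t_0)}^{\log n}\Big(\frac{v(j)}{\int_0^jv}\Big)^{1/2}dj+O(\eps(t_0))+o(1).
\end{equation}

\subsection{The case $\rho\le-1/2$: outer roots}
The range $s\le s_*-K$ is covered by \eqref{pre}. For $s\ge s_*+K$, formula \eqref{revmom} evaluates $\sigma_1$. By \eqref{post}, this range contributes
\begin{equation}\label{outer}
\frac1{2\pi}\log\frac{nt_0}{s_*}+O\big(\eps(t_0)+e^{-K/4}\big)+o(1).
\end{equation}

It remains to consider $s=s_*+z$ with $z$ bounded. By \eqref{revmom} and \eqref{Sprime}, $T/S\to e^{2z}$. So $q\to\sin^2\theta$, where $\theta=\arctan e^z$. Consider the unit vectors
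$$e^0(s)=\big(c_ke^{ks/n}S^{-1/2}\one_{k\le n/2}\big)_k,\qquad e^1(s)=\big(c_ke^{ks/n}T^{-1/2}\one_{k>n/2}\big)_k .$$
By \eqref{Sprime} and $L/n\to0$,
$$\sum_k(k/n)^2(e^0_k)^2\to0,\qquad\sum_k(1-k/n)^2(e^1_k)^2\to0,$$
uniformly for bounded $z$. Hence $\mu/n\to\sin^2\theta$ and $\sigma/n\to\sin\theta\cos\theta=d\theta/dz$. Also $\|\partial_se^i\|_{\ell^2}\to0$, since this norm is the standard deviation of $k/n$ under $((e^i_k)^2)_k$. So, up to errors tending to $0$ in $\ell^2$,
$$(A_k)=\cos\theta\,e^0(s_*)+\sin\theta\,e^1(s_*),\qquad(B_k)=-\sin\theta\,e^0(s_*)+\cos\theta\,e^1(s_*).$$

The sums $\sum e^0_k(s_*)\xi_k$ and $\sum e^1_k(s_*)\xi_k$ are independent and have variance $1$. Every subsequence has a further subsequence along which they converge in law to an independent pair $(X,G)$. Since $\max_k|e^1_k|\to0$, the variable $G$ is standard Gaussian. The pair inherits the decay in \eqref{nice}, so $X$ has a bounded continuous density. Let $p$ be the joint density of $(X,G)$. By Lemma~\ref{smooth}(iii), along this subsequence
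$$D(t)\to\int_\R|y|\,p(-y\sin\theta,y\cos\theta)\,dy .$$
The right side is bounded by $C$, because $D$ is. In polar coordinates, its integral over $0<\theta<\pi/2$ is $\P(XG<0)=1/2$. So the window $|z|\le K$ contributes $\frac12+O(e^{-K})+o(1)$ to $\int\sigma D$.

Adding this to \eqref{outer} and to \eqref{insub} or \eqref{inner}, and using \eqref{sstar}, we obtain \eqref{goal}. \qed

\section{Proof of Theorem~\ref{infinite}}\label{s.infinite}

Work in one-sided form, and put $\beta=2\rho'+1$. Section~\ref{ss.super} gives $\int_0^{t_0}\sigma=\frac{\sqrt\beta}2\log n+O(1)$ for fixed $t_0$. Since $V(\sqrt n)\to\infty$, bounded terms are negligible. By \eqref{krsum} and Lemma~\ref{away}, it suffices to show that
\begin{equation}\label{goal2}
\int_0^{t_0}\sigma\,(D-1/\pi)\,dt=\big(\tfrac12\kappa(\beta)+o(1)\big)\log V(\sqrt n).
\end{equation}

\subsection{The leading part of the swapping error}
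Let $h(x,y)=H_{\mathbf g}(x,y)=\varphi_1(x)\,\E|g+y|$. This function is even in each variable, and $\pi h(x,y)=1+\frac12(y^2-x^2)+O(|(x,y)|^4)$.

The telescoping sum in the proof of \eqref{Dlocal} reads $D(t)-1/\pi=\sum_k\Delta_kH_k(0)$. Here $\Delta_k$ swaps $u_k\xi/\sqrt\ell$ for $u_kg$, and $H_k$ belongs to a hybrid with its $k$th term deleted.

Swap the remaining variables in $H_k$, using Lemma~\ref{swap} with $j=3$. This leaves a centered Gaussian vector whose covariance is within $O(L^{-c})$ of the identity. Hence $\|H_k-h\|_3\le C(\lambda(L)+L^{-c})$. Applying Lemma~\ref{swap} to $H_k-h$ gives
$$D(t)-1/\pi=\sum_k\Delta_kh(0)+O(\lambda(L)^2+L^{-c}).$$
Since $\sum_k(B_k^2-A_k^2)=0$, we have $\sum_k\E[h(u_kg)-h(0)]=O(L^{-c})$. Therefore
\begin{equation}\label{second}
D(t)-1/\pi=L\,\E\Psi_t\Big(\frac\xi{a(L)}\Big)+O(\lambda(L)^2+L^{-c}),\qquad\Psi_t(x)=\frac1L\sum_k\big[h(x\sqrt Lu_k)-h(0)\big].
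\end{equation}

For $y>0$, put
$$f(y)=\frac{2^\beta y^{\beta-1}e^{-2y}}{\Gamma(\beta)},\qquad w(y)=\frac{2y-\beta}{\sqrt\beta},\qquad U(y)=\sqrt{f(y)}\,(1,w(y)),$$
and let $\Psi(x)=\int_0^\infty[h(xU(y))-h(0)]\,dy$. The explicit form of $h$ gives $|h(z)-h(0)|+|z\cdot\nabla h(z)|\le C|z|$. The quadratic terms cancel in both $\Psi_t$ and $\Psi$. With Lemma~\ref{sizes}, we get
\begin{equation}\label{psibound}
|\Psi_t(x)|+|\Psi(x)|+|x\Psi'(x)|\le C\min(|x|^{2+2\gamma},|x|).
\end{equation}

Let $t\to0$ and $nt\to\infty$. By \eqref{regular}, the step functions $y\mapsto\sqrt L\operatorname{sign}(b_k)u_k$, with $k=\lfloor Ly\rfloor$, converge pointwise to $U$. The bounds in the proof of Lemma~\ref{sizes} give convergence in $L^1$ and $L^2$. Since $|\nabla h(z)|\le C(1+|z|)$, it follows that $\Psi_t\to\Psi$ locally uniformly. By \eqref{psibound}, $\sup_{x\ne0}|\Psi_t-\Psi|/\Phi_0\to0$.

Now use $L\,\E\Phi_0(\xi/a(L))=\lambda(L)$, $\sigma\sim\sqrt\beta L/2$ and $|dt|=L^{-2}|dL|$ in \eqref{second}. For each $\eta>0$ we obtain, with a fixed large $L_0$,
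\begin{equation}\label{almost}
\Big|\int_0^{t_0}\sigma(D-1/\pi)\,dt-\frac{\sqrt\beta}2\int_{L_0}^n\E\Psi\Big(\frac\xi{a(L)}\Big)dL\Big|\le\eta\int_{L_0}^n\E\Phi_0\Big(\frac\xi{a(L)}\Big)dL+O_\eta(1).
\end{equation}
The last term includes the ranges where $L$ or $n/L$ is bounded.

\subsection{Summation over scales}

\begin{lemma}\label{scales}
Let $\Phi$ be even and locally absolutely continuous, with $\Phi(0)=0$ and $|x\Phi'(x)|\le C\Phi_0(x)$. Then
$$\int_{L_0}^n\E\Phi\Big(\frac\xi{a(L)}\Big)dL=\Big(2\int_0^\infty\frac{\Phi(x)}{x^3}\,dx+o(1)\Big)\log V(\sqrt n).$$
\end{lemma}

\begin{proof}
We have $V'(a)=2a\P(|\xi|>a)$ almost everywhere, and $\E\Phi(\xi/a)=\int_0^\infty\Phi'(x)\P(|\xi|>ax)\,dx$. So, with $a$ running from $a(L_0)$ to $a(n)$,
$$\int\frac{2a}{V(a)}\,\E\Phi(\xi/a)\,da=\int_0^\infty\frac{\Phi'(x)}{x^2}\int\frac{xV'(ax)}{V(a)}\,da\,dx .$$
After integration by parts, the inner integral is
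$$\Big[\frac{V(ax)}{V(a)}\Big]_{a(L_0)}^{a(n)}+\int\frac{V(ax)}{V(a)}\,d\log V(a).$$
Divided by $\log V(a(n))$, this tends to $1$ for each $x$. By \eqref{potter}, the quotient is $O(1+x^{\gamma/2})$. Dominated convergence shows that the left side, divided by $\log V(a(n))$, tends to $\int_0^\infty\Phi'x^{-2}=2\int_0^\infty\Phi x^{-3}$.

From $L=a^2/V(a)$ we get $dL=(1+o(1))\,2a\,da/V(a)$. The $o(1)$ is negligible, since $|\Phi|\le C\Phi_0$ and the computation above applies to $\Phi_0$. Finally, slow variation gives
$$\log V(a(n))-\log V(\sqrt n)=o\big(\log(a(n)/\sqrt n)\big)=o\big(\log V(a(n))\big).\qedhere$$
\end{proof}

Apply the lemma to $\Psi$ and $\Phi_0$ in \eqref{almost}, and let $\eta\to0$. Then \eqref{goal2} follows from the identity
\begin{equation}\label{constant}
\int_0^\infty\frac{\Psi(x)}{x^3}\,dx=\frac1{4\pi}\Big(\frac1\beta-\E F(W_\beta)\Big).
\end{equation}
This identity and the formula for $\kappa(1)$ are proved in the appendix. \qed

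\section{Appendix}

\subsection{Proof of Lemma~\ref{away}}
In one-sided form, we must count roots in $[-e^{-t_0},e^{-t_0}]$. Repeat the proof of Lemma~\ref{cluster} with $y=0$, $r=e^{-t_0/2}$ and $t_1=1$. Each root contributes at least $c(t_0)$ to the Poisson--Jensen sum. So the number of roots has an exponential tail, uniformly in $n$. This proves boundedness and uniform integrability.

For convergence we follow the scheme of \cite{LN}. The reversed polynomial has the law of $\sum_{k\le n}(c_{n-k}/c_n)\xi_kx^k$. By \eqref{regular} and \eqref{bk}, this converges almost surely to $\sum\xi_kx^k$, locally uniformly in the unit disk. Likewise $P_n$ converges to $\sum c_k\xi_kx^k$. Let $f$ denote either limit.

By Lemma~\ref{lacunary}, $f(\pm e^{-t_0})\ne0$ almost surely. For large $n$, the polynomial and $f$ vanish to the same order at $0$. Suppose that all other real zeros of $f$ are simple. Then Hurwitz's theorem and symmetry under conjugation show that the number of real roots in $(-e^{-t_0},e^{-t_0})$ converges almost surely, with or without the origin. Uniform integrability finishes the proof.

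To exclude multiple zeros, we adapt to our weights the argument of Michelen and Yakir \cite{MY,MY2}. Suppose that $f$ has a real zero $x_0$ of multiplicity $m\ge2$, with $\delta<|x_0|<1-\delta$. Let $\phi=f^{(m-2)}$, and let $\phi_N$ be its Taylor polynomial of degree $N$ at the origin.

Almost surely $|\xi_k|\le k^2$ for large $k$. So $|\phi'-\phi_N'|\le|x_0|^{0.95N}$ near $x_0$, for large $N$. Since $x_0$ is a simple zero of $\phi'$, the nonzero polynomial $\phi_N'$ has a real zero $x_N$ with $|x_N-x_0|\le|x_0|^{0.9N}$. Since $x_0$ is a double zero of $\phi$, we get $|\phi(x_N)|\le|x_N|^{1.7N}$ for all large $N$.

Now condition on $\phi_N$, with $\phi_N'\not\equiv0$. There are at most $N$ real zeros $x$ of $\phi_N'$ with $\delta\le|x|\le1-\delta$. For each of them, apply Lemma~\ref{lacunary} to an arithmetic progression of indices in $(N,3N/2]$ with large constant step. This gives $\P(|\phi(x)|\le|x|^{1.7N}\mid\phi_N)\le e^{-cN}$, with $c=c(m,\delta)>0$. Since $Ne^{-cN}\to0$, such an $x_0$ exists with probability zero. A countable union over $m$ and $\delta$ completes the proof. \qed

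\subsection{Evaluation of the constant}
Put
$$J(w)=\int_0^\infty\Big[\pi h(x,xw)-1-\frac{x^2}2(w^2-1)\one_{x<1}\Big]\frac{dx}{x^3},\qquad c_*=\int_0^\infty\big[e^{-x^2/2}-\one_{x<1}\big]\frac{dx}x .$$
Since $\pi\partial_y^2h(x,y)=e^{-(x^2+y^2)/2}$, we have $J''(w)=c_*-\frac12\log(1+w^2)$. The function $J$ is even, and integration by parts gives $J(0)=-\frac14-\frac{c_*}2$. Hence
$$J(w)=-\tfrac14+\tfrac12c_*(w^2-1)-\tfrac14F(w).$$

Let $f$, $w$ and $U$ be as in Section~\ref{s.infinite}. Since $\int f(w^2-1)\,dy=0$, we may subtract $\frac{x^2}2f(w^2-1)\one_{x<1}$ inside the integral defining $\pi\Psi(x)$. The resulting integrand has absolute integral $O(|U|^2(1+|\log|U||))$ against $x^{-3}dx$, so Fubini's theorem applies. Rescaling $x$ by $\sqrt{f(y)}$, we find
$$\pi\int_0^\infty\frac{\Psi(x)}{x^3}\,dx=\int_0^\infty f(y)\Big[J(w(y))-\frac{w(y)^2-1}4\log f(y)\Big]dy .$$
Under the density $f$, the variable $2y$ has the law of $G_\beta$. The recursion $\Gamma(\beta+1)=\beta\Gamma(\beta)$ and its derivative give
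$$\E(W_\beta^2-1)G_\beta=2,\qquad\E(W_\beta^2-1)\log G_\beta=1/\beta .$$
So $\int f(w^2-1)\log f\,dy=(\beta-1)/\beta-2=-1-1/\beta$. Also $\E J(W_\beta)=-\frac14-\frac14\E F(W_\beta)$. These two identities prove \eqref{constant}.

For $\beta=1$, two integrations by parts against the exponential density give
$$\E F(W_1)=F(-1)+F'(-1)+\E F''(W_1)=1-2\log2+2\,\E\log(1+W_1^2).$$
Thus $\kappa(1)=\frac1\pi(\log2-\E\log(1+W_1^2))$. This is positive by the strict form of Jensen's inequality, because $\E W_1^2=1$. \qed

\end{document}
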